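\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}{\noindent{\bf Proof}\quad}
\newcommand{\ep}{\quad\rule{8pt}{8pt}\medskip}

\begin{document}

\title{Exact Cancellation of Non-Adiabatic Transitions\\ at All Slow Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A slowly driven quantum system normally makes small transitions across
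its spectral gaps. We prove that these can be removed exactly, at all
sufficiently slow speeds at once, by one arbitrarily small change of the
driving that does not depend on the speed. For a gap above the lowest
$r$ of $N$ levels, $r(N-r)$ independent real controls suffice. We also
prove that, generically, fewer do not. In particular, every smooth
regular path of two--level Hamiltonians can be traversed with a schedule
for which the transition probability is identically zero below some
speed. For a generic path with three or more levels, no such schedule
exists.
\end{abstract}

\section{Introduction}\label{intro}

The adiabatic theorem describes the solutions of
\begin{equation}\label{SE}
i\,\eps\,\frac{\partial\psi}{\partial t}\ =\ H(t)\,\psi
\end{equation}
when the speed $\eps$ is small. We take $H(t)$ to be an $N\times N$
Hermitian matrix that has limits as $t\to\pm\infty$, and we suppose that a
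gap separates its $r$ lowest eigenvalues from the others. Let $P(t)$ be the
spectral projection for these $r$ eigenvalues, let $Q(t)=I-P(t)$, and
let $U_\eps$ be the propagator of (\ref{SE}). The transition amplitude
across the gap is
\begin{equation}\label{amp}
\cA(\eps)\ =\ \lim_{\substack{t_0\to-\infty\\ t_1\to+\infty}}\
\|\,Q(t_1)\,U_\eps(t_1,t_0)\,P(t_0)\,\|.
\end{equation}

If $H$ is analytic, $\cA(\eps)$ is exponentially small, and for two levels
its size is governed by singularities at complex times. Hagedorn and
Joye \cite{hj} studied the example
\begin{equation}\label{HJ}
H(t)\ =\ \frac{E}{2\sqrt{t^2+\delta^2}}
\begin{pmatrix}\delta&t\\ t&-\delta\end{pmatrix},
\qquad \cA(\eps)\ \simeq\ \sqrt2\;e^{-E\delta/\eps}.
\end{equation}
They proved that this amplitude builds up along an error function, as
Berry had predicted \cite{b1}.

Such results describe the transitions of a given protocol. Anyone who
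uses adiabatic passage also wants to know whether they are unavoidable.
At a single speed, avoiding them is a finite dimensional control problem.
The purpose of adiabatic passage, however, is that the speed need not be
tuned. We therefore ask whether a {\it fixed} protocol, using only the
available controls, can have $\cA(\eps)=0$ for {\it all} small $\eps$.
We show that it can, and we determine how many controls are needed.

\medskip
Let $H(t,u)$ be a smooth Hermitian matrix function of $t\in\R$ and of a
control $u$ in a ball about $0$ in $\R^n$. Write $\jt=(1+t^2)^{1/2}$. We
assume the following.

\medskip\noindent
{\bf H1.} For every multi-index $\alpha$ and every $j\ge1$,
\[
\|\partial_u^\alpha H\|\le C_\alpha,\qquad
\|\partial_t^j\partial_u^\alpha H\|\le C_{j,\alpha}\,\jt^{-1-j}.
\]
Thus $H$ and its $u$--derivatives extend continuously to $t=\pm\infty$.

\medskip\noindent
{\bf H2.} For each $t\in[-\infty,\infty]$, the $r$th eigenvalue of
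$H(t,0)$ is strictly smaller than the next one.

\medskip\noindent
{\bf H3.} For each $t\in[-\infty,\infty]$, the $n$ operators
$Q\,(\partial H/\partial u_a)\,P$, evaluated at $(t,0)$, span over $\C$
the space of linear maps from $\Ran P$ to $\Ran Q$.

\begin{thm}\label{main}
Assume H1--H3. There exists $\eps_*>0$ such that for each
$\eps_0\in(0,\eps_*]$ there is a smooth function $u:\R\to\R^n$,
independent of $\eps$, with the following properties.

\medskip\noindent
1) The transition amplitude of the Hamiltonian $H(t,u(t))$ satisfies
\[
\cA(\eps)\ =\ 0\qquad\mbox{for all }\ 0<\eps\le\eps_0 .
\]
2) For all $j\ge1$ and $p\ge1$ there is $C_{j,p}$, independent of
$\eps_0$, such that
\[
\jt\,|u(t)|\ +\ \jt^2\,|u^{(j)}(t)|\ \le\ C_{j,p}\ \eps_0^{\,p}
\qquad\mbox{for all }t\in\R.
\]
More generally, for any given Schwartz function $\sigma$, the theorem
holds with $\cA(\eps)=|\sigma(1/\eps)|$ in place of 1).
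\end{thm}

For two levels, one real control is enough, and it can be the schedule
itself.

\begin{cor}\label{two}
Let $h(s)$, $0\le s\le1$, be a smooth path of $2\times2$ Hermitian
matrices with distinct eigenvalues, whose spectral projection satisfies
$dP/ds\neq0$. Let $s_0:\R\to(0,1)$ be a smooth bijection with
$s_0'\ge c\,\jt^{-2}$, $c>0$, and $|s_0^{(j)}|\le C_j\jt^{-1-j}$ for
$j\ge1$. For every sufficiently small $\eps_0$, there is a smooth
increasing bijection $s:\R\to(0,1)$ such that $h(s(t))$ has
$\cA(\eps)=0$ for all $0<\eps\le\eps_0$. The difference $s-s_0$ obeys the
bounds in 2).
\end{cor}

Hypothesis H3 requires $n\ge r(N-r)$. Our second theorem shows that this
number cannot be lowered, even by large changes of the protocol. Fix a
closed ball ${\mathbb B}\subset\R^n$. Let ${\cal O}$ be the set of smooth
Hermitian matrix functions $h$ on ${\mathbb B}$ such that, at every point,
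the $r$th gap is open and the $n$ operators $Q\,(\partial_ah)\,P$ are
linearly independent over $\C$. This set is open in the $C^\infty$
topology, so it is a Baire space. By a {\it protocol} we mean any curve
$x:\R\to{\mathbb B}$ for which $\jt x'$, $\jt^2x''$ and $\jt^2x'''$ are in
$L^2$.

\begin{thm}\label{nogo}
Suppose $n<r(N-r)$. For all $h$ in a residual subset of ${\cal O}$, there
is no non-constant protocol $x$ such that $h(x(t))$ has $\cA(\eps)=0$ for
all sufficiently small $\eps$.
\end{thm}

\noindent{\bf Remarks}\newline
{\bf 1.} Changing $\eps$ is the same as multiplying $H$ by a constant. So
Theorem \ref{main} gives one protocol that transports $\Ran P(-\infty)$
exactly onto $\Ran P(+\infty)$, whatever the overall energy scale is,
provided that this scale exceeds a threshold. Eigenvalues on the same side
of the gap may be degenerate and may cross.
\newline
{\bf 2.} Corollary \ref{two} applies to (\ref{HJ}), with
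$s_0(t)=\frac12+\frac1\pi\arctan(t/\delta)$, and equally to complex
Hermitian paths and to loops with a Berry phase. By the last sentence of
Theorem \ref{main}, the exponential law can also be replaced by any other
rapidly decreasing law. Theorem \ref{nogo} with $n=1$ shows that the
corollary fails for generic paths when $N\ge3$.
\newline
{\bf 3.} Let $r=1$ and $H(t,u)=H(t)+\diag(u_1,\dots,u_N)$. Then H3 holds if
no component of the ground state vanishes for $t\in[-\infty,\infty]$. By
the Perron--Frobenius theorem, this covers Schr\"odinger operators on any
finite connected graph. Their ground states can therefore be transported
exactly, at all slow speeds, with the help of a small real potential.
\newline
{\bf 4.} The protocol must have tails. If $\|dH/dt\|$ decays exponentially,
the matrix $b(k)$ of Section \ref{frame}, whose norm is $\cA(1/k)$, is
analytic near the real axis. If it vanishes for large $k$, it vanishes at
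$k=0$, and this means $P(+\infty)=P(-\infty)$. Analyticity obstructions of
this kind appear in \cite{bcr} and \cite{kr}.
\newline
{\bf 5.} Our proof is for matrices, and it does not give an explicit value
of $\eps_*$. For analytic $H$ we expect $u$ to be exponentially small in
$1/\eps_0$, but we prove only 2).

\medskip
We now compare these results with earlier work. Exponential bounds on
$\cA(\eps)$ hold very generally for analytic Hamiltonians \cite{nen}. The
leading term for two levels was derived rigorously in \cite{jkp}, and Betz
and Teufel \cite{bt} extended the transition history of \cite{hj} to
generic real symmetric two--level systems.

Methods that remove transitions exactly usually depend on the speed. The
best known adds the term $i\eps[P',P]$ to the Hamiltonian. It goes back to
Kato \cite{kato}, and is now called counterdiabatic or transitionless
driving \cite{dr,b2}. Corrections that use only the available controls have
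been constructed for a given duration, either perturbatively or exactly
\cite{rbc,lnm,hhc}. Optimized schedules make the transitions small over a
range of durations, but do not make them vanish \cite{gtj,mg}. The control
of a continuum of systems by one protocol is the subject of ensemble
control. There one has approximate controllability \cite{lk,lbs} and, for
the Bloch equations with two unbounded controls, local exact
controllability in infinite time \cite{bcr}.

The closest precedent is inverse scattering. For two levels with constant
eigenvalues, (\ref{SE}) is equivalent to the Zakharov--Shabat system
\cite{zs}. One can then prescribe the amplitude and solve for the coupling,
as is done in NMR pulse design \cite{eps,mag}. In that construction the
complex coupling is free, so the path of Hamiltonians is part of the
output. The path is preserved only in special cases, such as real symmetric
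matrices. As far as we know, exact cancellation for all slow speeds has not
been obtained before along a general prescribed path, or with prescribed
controls for $N$ levels, and neither has a converse such as Theorem
\ref{nogo}.

\medskip
The count $r(N-r)$ has a simple origin. Put $k=1/\eps$ and consider two
levels with unit gap. To first order, a control changes the amplitude by
\[
-\int e^{ikt}\,L(t)\,u'(t)\,dt,
\]
where $L$ is complex and does not vanish. The amplitude is complex and $u$
is real, but only large {\it positive} $k$ matter. If $w$ contains only such
frequencies and $u'=2\,{\rm Re}\,(w/L)$, then $Lu'=w+(L/\bar L)\,\bar w$.
The second term contributes almost nothing at positive $k$. This device is
familiar from Riemann--Hilbert problems and from the attachment of analytic
discs to totally real manifolds \cite{bis}.

First order theory is not accurate enough by itself. As (\ref{HJ}) shows,
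the higher order terms change even the leading constant. Our main estimate
says that they are nevertheless one derivative smoother than the first
order term. This gain lets us cancel the full amplitude by a fixed point
argument. It also gives the regularity theorem behind Theorem \ref{nogo}.

\medskip
Section \ref{frame} reduces (\ref{SE}) to a convenient form, and Section
\ref{expansion} develops a perturbation expansion. In Section
\ref{integrals} we study a Fourier transform adapted to $H(t)$. In Section
\ref{truncation} we truncate the expansion and prove the main estimate. The
theorems are proved in Sections \ref{proof1} and \ref{proof2}.

\section{The Adiabatic Frame}\label{frame}

We use three scales of spaces of vector or matrix valued functions of $t$.
Their norms are
\begin{align*}
\|f\|_{\cZ_m}&=\sum_{j=0}^m\|\jt^2f^{(j)}\|_2 &&(m\ge0),\\
\|f\|_{\cX_m}&=\|\jt f\|_2+\|f'\|_{\cZ_{m-1}} &&(m\ge1),\\
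\|f\|_{\cB_{m+1}}&=\|f\|_\infty+\|f'\|_{\cX_m} &&(m\ge1).
\end{align*}
The following facts are consequences of the Sobolev inequality and the
Leibniz and chain rules.

\medskip\noindent
(a) $\cZ_m\subset\cX_m\subset L^1$. If $f\in\cZ_0$, then $\jt f\in L^1$. If
$f\in\cX_1$, then $\jt f$ is bounded. If $f\in\cZ_1$, then $\jt^2f$ is
bounded.

\smallskip\noindent
(b) The product of two elements of $\cX_m$ is in $\cZ_m$.

\smallskip\noindent
(c) Multiplication by an element of $\cB_{m+1}$ preserves $\cX_j$ and
$\cZ_j$ for $j\le m+1$. The space $\cB_{m+1}$ is an algebra, and is stable
under composition with $C^{m+1}$ functions.

\medskip
Throughout the paper, a statement that a function belongs to one of these
spaces includes a bound on its norm. Such bounds, and the constants $C$,
depend only on $m$, the dimensions, the gap, and the bounds in the
hypotheses. We denote the Sobolev spaces $W^{j,2}$ in the variable $k$ by
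$W^j$.

\medskip
Let $H\in\cB_{m+1}$ have a gap that is bounded below. Then
$P\in\cB_{m+1}$. Following Kato \cite{kato}, let $F(t)$ be the unitary
solution of
\[
F'=[P',P]\,F,
\]
where $F(-\infty)$ is chosen so that $F^*PF=\diag(I_r,0)$ at $-\infty$.
This identity then holds for all $t$, and differentiating the equation
repeatedly shows that $F\in\cB_{m+1}$. We write
\[
F^*HF=\diag(H_-,H_+)=:{\bf H},\qquad q=(F^*P'F)_{+-},
\]
where the subscript $+-$ denotes the lower left block. Thus
$H_\pm\in\cB_{m+1}$ and $q\in\cX_m$. With $k=1/\eps$ and $\psi=Fc$,
equation (\ref{SE}) becomes
\begin{equation}\label{ceq}
c'\ =\ \Big(-ik{\bf H}+\begin{pmatrix}0&q^*\\-q&0\end{pmatrix}\Big)\,c .
\end{equation}

Let $\cK$ be the space of $(N-r)\times r$ matrices with the
Hilbert--Schmidt inner product. Define an operator $D(t)$ on $\cK$ by
\[
D\,Y\ =\ H_+Y-YH_- .
\]
It is self-adjoint, and $\gamma\le D(t)\le1/\gamma$ for some $\gamma>0$,
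because of the gap. Differentiating $[H,P]=0$ with respect to any parameter
gives
\begin{equation}\label{dP}
(F^*\,\partial P\,F)_{+-}\ =\ -\,D^{-1}\,(F^*\,\partial H\,F)_{+-}.
\end{equation}

Let $V_\pm$ solve $V_\pm'=-ikH_\pm V_\pm$ with $V_\pm(0)=I$, and put
${\bf V}=\diag(V_-,V_+)$. The operator $V_k(t)\,Y=V_+YV_-^*$ on $\cK$
satisfies
\begin{equation}\label{V}
V_k'=-ikD\,V_k,\qquad V_k(0)=I .
\end{equation}
The vector ${\bf V}^*c$ solves an equation whose generator is off-diagonal,
with lower left block $-V_k^*q$. Since $q\in L^1$, the Dyson series for its
propagator from $-\infty$ to $+\infty$ converges. We denote the lower left
block of that propagator by $b(k)\in\cK$. Then $\cA(\eps)=\|b(1/\eps)\|$.
The first term of the series for $b$ is $-\cF q$, where
\begin{equation}\label{F}
(\cF f)(k)\ =\ \int_{-\infty}^\infty V_k(t)^*\,f(t)\,dt .
\end{equation}

\begin{lem}\label{cont}
Suppose $H_\nu\to H$ uniformly, $H_\nu'\to H'$ in $L^1$, the gaps are
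uniformly bounded below, and $F_\nu(-\infty)\to F(-\infty)$. Then $F_\nu$
and $D_\nu$ converge uniformly, $q_\nu\to q$ in $L^1$, the operators
$V_k(t)$ converge locally uniformly in $(k,t)$, and $b_\nu(k)\to b(k)$ for
every real $k$.
\end{lem}

\pf We have $P_\nu\to P$ uniformly and $P_\nu'\to P'$ in $L^1$. The claims
about $F$, $D$, $q$ and $V$ follow from Gronwall's inequality. The
generators of the Dyson series then converge in $L^1$ for each $k$, which
gives the last claim.\ep

\section{The Formal Perturbation Expansion}\label{expansion}

A family of subspaces $\{c_+=g\,c_-\}$ is carried along by (\ref{ceq}) when
$g$ solves the Riccati equation
\[
g'+ikDg+q+g\,q^*g\ =\ 0 .
\]
Put $z=1/k$ and substitute $g=\sum_{j\ge1}z^jg_j$. This gives
\begin{equation}\label{rec}
g_1=iD^{-1}q,\qquad g_{j+1}=iD^{-1}(g_j'+N_j),\qquad
N_j=\sum_{a=1}^{j-1}g_a\,q^*g_{j-a}.
\end{equation}
This is a matrix version of the recurrence used in \cite{hj}. We need it
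only to a finite order, but we must keep track of every derivative. Define
\[
Tf\ =\ i\,(D^{-1}f)' .
\]

\begin{lem}\label{formal}
Let $m\ge2$, $D\in\cB_{m+1}$ and $q\in\cX_m$. Put
$G(t,z)=\sum_{j=1}^mz^jg_j(t)$. Then $G/z$ is a polynomial in $z$ with
coefficients in $\cX_1$, and for $z=1/k$,
\begin{equation}\label{res}
G'+ikDG+q+G\,q^*G\ =\ z^m\,Y(t,z),
\end{equation}
where $Y$ is a polynomial in $z$ with coefficients in $\cZ_0$. Moreover,
\[
Y(\cdot,0)\ =\ T^mq+e,\qquad\mbox{with}\quad e\in\cZ_1 .
\]
\end{lem}

\pf We have $g_1\in\cX_m$. By (\ref{rec}), (b), (c) and induction,
\[
g_j\in\cZ_{m+1-j}\quad\mbox{and}\quad N_j\in\cZ_{m+2-j}
\qquad\mbox{for }2\le j\le m .
\]
Here we use that $N_j$ involves only $q$ and $g_1,\dots,g_{j-1}$. The terms
of order less than $m$ in (\ref{res}) cancel, and what remains is
\[
Y\ =\ g_m'\ +\sum_{\substack{1\le a,\,a'\le m\\ a+a'\ge m}}
z^{a+a'-m}\,g_a\,q^*g_{a'} .
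\]
Its coefficients are in $\cZ_0$. Finally, $g_1'=Tq$ and
$g_{j+1}'=T(g_j'+N_j)$. Hence
\[
Y(\cdot,0)\ =\ g_m'+N_m\ =\ T^mq+\sum_{j=2}^mT^{m-j}N_j ,
\]
and every term of the last sum is in $\cZ_2$.\ep

\section{Analysis of Some Oscillatory Integrals}\label{integrals}

In this section, $D\in\cB_{m+1}$ is any family of self-adjoint operators on
a finite dimensional Hilbert space, with $\gamma\le D\le1/\gamma$. We define
$V_k$, $\cF$ and $T$ as above. When $D=I$, $\cF$ is the ordinary Fourier
transform $\hat f(k)=\int e^{ikt}f(t)\,dt$. The operators $D(t)$ at
different times need not commute.

Part 1) of the next lemma is an eigenfunction expansion of the kind known
for canonical systems \cite{db}. Related $L^2$ estimates in the parameter
$k$ were used by Denisov \cite{den}. We give a proof for completeness.

\begin{lem}\label{plan}
1) $\cF$ extends to an isomorphism of $L^2$ onto $L^2$, with
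\[
\|\cF f\|_2^2=2\pi\!\int\langle f,D^{-1}f\rangle\,dt,\qquad
(\cF^{-1}\beta)(t)=\frac{D(t)}{2\pi}\int V_k(t)\,\beta(k)\,dk .
\]
We have $f'\in L^2$ if and only if $k\,\cF f\in L^2$, and then
$k\,\cF f=\cF\,Tf$.

\smallskip\noindent
2) For $j\le m+1$, we have the equivalences of norms
\[
\|f\|_{\cZ_j}\asymp\sum_{i=0}^j\|k^i\cF f\|_{W^2},\qquad
\|f\|_{\cX_j}\asymp\|\cF f\|_{W^1}+\sum_{i=1}^j\|k^i\cF f\|_{W^2}.
\]
3) If $\beta\in L^1$, then $\int V_k(t)\,\beta(k)\,dk\to0$ as
$|t|\to\infty$.
\end{lem}

\pf 1) The operator $\Theta=iD^{-1}d/dt$, with domain $W^{1,2}(\R)$, is
symmetric for the inner product $\int\langle y_1,Dy_2\rangle\,dt$. For
non-real $k$, the equation $(\Theta-k)y=D^{-1}f$ has the $L^2$ solution
\[
y(t)=\begin{cases}
\ \ \,i\int_t^\infty V_k(t)V_k(s)^{-1}f(s)\,ds,&{\rm Im}\,k>0,\\[3pt]
-i\int_{-\infty}^tV_k(t)V_k(s)^{-1}f(s)\,ds,&{\rm Im}\,k<0,
\end{cases}
\]
since the kernel is bounded by $e^{-\gamma|{\rm Im}\,k||t-s|}$. So $\Theta$
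is self-adjoint. If $f$ is continuous with compact support, then
$\int\langle f,y\rangle\,dt$ has continuous boundary values on the real
axis, and its jump is $i\,|\cF f(k)|^2$. By Stone's formula, the spectral
measure of $D^{-1}f$ is $|\cF f(k)|^2\,dk/2\pi$.

It follows that $y\mapsto(2\pi)^{-1/2}\cF(Dy)$ is an isometry that carries
functions of $\Theta$ into multiplication by the same functions of $k$.
Its range is therefore invariant under these multiplications. If $\beta$
is orthogonal to the range, then $\langle\beta(k),\cF f(k)\rangle=0$ for
almost every $k$ and all $f$ in a countable dense set of continuous
functions supported in $[0,1]$. For each $k$ these vectors $\cF f(k)$ span
the whole space. So $\beta=0$ and the isometry is onto. Its adjoint gives
the formula for $\cF^{-1}$, and the description of the domain of $\Theta$
gives the last statement.

\smallskip
2) Write $\cF f(k)=\int e^{ik\tau}\check f(\tau)\,d\tau$. If $f$ has compact
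support, $\cF f$ extends to the entire function
$\int V_k(t)^{-1}f(t)\,dt$ of exponential type. If $f$ is supported in
$[-R,R]$, this function is $O(e^{R|{\rm Im}\,k|/\gamma})$. If $f$ is
supported in $\pm t\ge R$, it is $O(e^{-\gamma R|{\rm Im}\,k|})$ for
$\pm{\rm Im}\,k\ge0$. By the Paley--Wiener theorem and density, $\check f$
is supported in $|\tau|\le R/\gamma$ in the first case, and in
$\pm\tau\ge\gamma R$ in the second.

Split a general $f$ into its parts on $|t|\le R$ and $|t|>R$. By 1), their
transforms are orthogonal. We obtain
\[
C^{-1}\,\|\check f\|_{L^2(|\tau|>R/\gamma)}\ \le\ \|f\|_{L^2(|t|>R)}\ \le\
C\,\|\check f\|_{L^2(|\tau|>\gamma R)} .
\]
For the second inequality, we pair $\cF f$ with the transform of the outer
part. Squaring and integrating against $R^{2i-1}dR$ gives
$\|\jt^if\|_2\asymp\|\cF f\|_{W^i}$ for $i=1,2$. By (c),
\[
\|f\|_{\cZ_j}\asymp\|f\|_{\cZ_0}+\|Tf\|_{\cZ_{j-1}},\qquad
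\|f\|_{\cX_j}\asymp\|\jt f\|_2+\|Tf\|_{\cZ_{j-1}},
\]
and 2) follows by induction.

\smallskip
3) If $\beta$ is continuous with compact support, the integral is in the
domain of $\Theta$, so it tends to zero. Such $\beta$ are dense in $L^1$,
and $V_k(t)$ is unitary.\ep

The next lemma allows us to treat a slowly varying function of $k$ as a
parameter.

\begin{lem}\label{freeze}
Let $\lambda:(1,\infty)\to[0,1]$ satisfy $|\lambda'|,|\lambda''|\le2$. Then
\[
\|\Phi(k,\lambda(k))\|_{W^2(1,\infty)}\ \le\ C\,\max_{j\le3}\,
\sup_{0\le z\le1}\,\|\partial_z^j\Phi(\cdot,z)\|_{W^2(\R)} .
\]
\end{lem}

\pf Use the chain rule, the bound
$\sup_z|\varphi(z)|\le\int_0^1(|\varphi|+|\varphi'|)\,dz$, and Minkowski's
inequality.\ep

We now show that negative frequencies contribute only a smoother term at
positive frequencies. Let $\tilde D$ be a second family like $D$, possibly
on another space, with associated $\tilde V_k$ and $\tilde\cF$.

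\begin{lem}\label{hankel}
Let $E\in\cB_{m+1}$ be a family of linear maps from the space of $\tilde D$
to the space of $D$. Suppose $f\in L^2$ and that $\eta=\tilde\cF f$ is
integrable and supported in $(-\infty,-1]$. Then
\[
\|k^{m+1}\,\cF(Ef)\|_{W^2(1,\infty)}\ \le\ C\,\|\eta\|_{L^1}.
\]
\end{lem}

\pf Put $E_0=E\tilde D$. By Lemma \ref{plan},
\[
(Ef)(t)=\frac1{2\pi}\int_1^\infty E_0(t)\,\tilde V_{-l}(t)\,\eta(-l)\,dl .
\]
For $0\le\lambda\le1$, define
${\cal D}_\lambda A=(1-\lambda)DA+\lambda A\tilde D$. This operator is at
least $\gamma$ for the Hilbert--Schmidt inner product. If $k,l\ge1$ and
$\lambda=l/(k+l)$, then
\[
\frac d{dt}\,\big(V_k^*\,A\,\tilde V_{-l}\big)\ =\
V_k^*\,\big(i(k+l)\,{\cal D}_\lambda A+A'\big)\,\tilde V_{-l}.
\]
Define $E_{j+1}=i({\cal D}_\lambda^{-1}E_j)'$. Then $E_1\in\cX_m$ and
$E_j\in\cZ_{m+1-j}$ for $2\le j\le m+1$. The same holds for all their
$\lambda$--derivatives, uniformly in $\lambda$.

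We integrate by parts $m+1$ times in $\int_{-R}^RV_k^*\,Ef\,dt$ and let
$R\to\infty$. The boundary terms that contain $E_j$ with $1\le j\le m$ tend
to zero because $E_j$ does. In the boundary term that contains $E_0$, the
factor ${\cal D}_\lambda^{-1}E_0$ has limits at $\pm\infty$, uniformly in
$\lambda$. After the integration in $l$, this term tends to zero by Lemma
\ref{plan}, part 3), applied to each matrix entry. Since
$k/(k+l)=1-\lambda$, we obtain
\[
k^{m+1}\,\cF(Ef)(k)\ =\ \frac1{2\pi}\int_1^\infty
\Phi_l\Big(k,\frac l{k+l}\Big)\,dl,
\]
where
\[
\Phi_l(\cdot,\lambda)\ =\ (1-\lambda)^{m+1}\,
\cF\big[E_{m+1}(\cdot,\lambda)\,\tilde V_{-l}\,\eta(-l)\big].
\]
Because $E_{m+1}\in\cZ_0$ and $\tilde V_{-l}$ is unitary, Lemma \ref{plan}
gives $\|\partial_\lambda^j\Phi_l\|_{W^2}\le C|\eta(-l)|$ for $j\le3$. We
apply Lemma \ref{freeze} for each $l$ and integrate over $l$.\ep

\section{Truncation of the Expansion}\label{truncation}

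We return to the setting of Section \ref{frame}. If $q\in\cX_m$, then
$k^m\cF q\in W^2$, and in general no more is true. The difference between
the exact amplitude and its first order term is better by one power of $k$.

\begin{prop}\label{gain}
Let $m\ge2$, and let $H\in\cB_{m+1}$ have a gap that is bounded below. Then
\[
\|k^{m+1}\,(b+\cF q)\|_{W^2(1,\infty)}\ \le\ C .
\]
\end{prop}

\pf With $G$ and $Y$ as in Lemma \ref{formal}, define
\[
X=\begin{pmatrix}I&-G^*\\ G&I\end{pmatrix},\qquad
{\bf A}=-ik{\bf H}+\diag(q^*G,\ qG^*).
\]
We have $X^*X=\diag(I+G^*G,\,I+GG^*)\ge I$. So $X$ is invertible for every
$z\in[0,1]$, and no smallness is needed. Also $X\to I$ as $|t|\to\infty$.

Put $c=Xy$ in (\ref{ceq}), with $z=1/k$. Using (\ref{res}) and its adjoint,
we find
\[
y'\ =\ {\bf A}y\ -\ z^m\,(X^*X)^{-1}
\begin{pmatrix}G^*Y&-Y^*\\ Y&GY^*\end{pmatrix}y .
\]
We write this as
\begin{equation}\label{yeq}
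y'\ =\ \big(-ik{\bf H}+z\,\Delta(t,z)+z^m\,\Omega(t,z)\big)\,y,
\end{equation}
where $\Delta$ is block diagonal and $\Omega$ is block off-diagonal. In
particular,
\[
\Omega_{+-}\ =\ -(I+GG^*)^{-1}\,Y .
\]
Each term of $\Delta$ contains two factors taken from $q$, $G/z$, $Y$ and
their adjoints. Thus, uniformly for $0\le z\le1$,
\begin{equation}\label{coeff}
\jt^2\,\partial_z^j\Delta\in L^1,\qquad
\partial_z^j\Omega\in\cZ_0,\qquad j=0,1,2,\dots
\end{equation}

We now let $k\in\R$ and $z\in[0,1]$ vary independently. Let $b(k,z)$ be the
lower left block of the propagator from $-\infty$ to $+\infty$ for the
generator ${\bf V}^*(z\Delta+z^m\Omega){\bf V}$. Since $X(\pm\infty)=I$, we
have $b(k)=b(k,1/k)$ for $k\ge1$. Each term of the Dyson series for $b(k,z)$
contains at least one factor $\Omega$. So
\[
b(k,z)\ =\ z^m\,\cF\,\Omega_{+-}(\cdot,z)\ +\ z^{m+1}\,b_1(k,z),
\]
where $z^{m+1}b_1$ is the sum of the terms with $\ell\ge2$ factors. We claim
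that
\begin{equation}\label{b1}
\|\partial_z^jb_1(\cdot,z)\|_{W^2}\ \le\ C\qquad\mbox{for }j\le3 .
\end{equation}

To prove this, apply $\partial_k^i\partial_z^j$, with $i\le2$ and $j\le3$,
to the part of $b_1$ with $\ell$ factors. The result is a sum of time
ordered integrals whose coefficients have total size at most $C^\ell$. In
each integral, single out an $\Omega$--factor that carries the largest
number of $k$--derivatives among the $\Omega$--factors. The other
$\Omega$--factors carry at most one. Duhamel's formula gives
$\|\partial_k^i{\bf V}(t)\|\le C|t|^i$. By (\ref{coeff}) and (a), all the
factors except the one we singled out are therefore bounded, uniformly in
$k$, by a single integrable function of $t$.

Fix the times of these $\ell-1$ factors. The remaining time runs over an
interval $I$. The integral of ${\bf V}^*(\partial_z^{j'}\Omega){\bf V}$ over
$I$ has the two blocks
\[
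\cF\,(1_I\,\partial_z^{j'}\Omega_{+-})\qquad\mbox{and}\qquad
\big(\cF\,(1_I\,\partial_z^{j'}\Omega_{-+}^*)\big)^* .
\]
By Lemma \ref{plan}, these are bounded in $W^2$, uniformly in $I$.
Minkowski's inequality in the other $\ell-1$ ordered times now bounds the
$L^2$ norm in $k$ by $C^\ell/(\ell-1)!$. Summing over $\ell$ proves
(\ref{b1}).

By Lemma \ref{formal}, $\Omega_{+-}=-T^mq-e+z\,\Omega_1(t,z)$, where
$\Omega_1$ and its $z$--derivatives are in $\cZ_0$. Since
$\cF\,T^mq=k^m\cF q$ and $k\,\cF e=\cF\,Te$, we obtain
\[
k^{m+1}(b+\cF q)\ =\ -\cF\,Te\ +\
\big[\,\cF\,\Omega_1(\cdot,z)+b_1(k,z)\,\big]_{z=1/k}.
\]
The first term is in $W^2$ because $Te\in\cZ_0$. The second is in
$W^2(1,\infty)$ by Lemma \ref{plan}, (\ref{b1}) and Lemma \ref{freeze}.\ep

\section{Proof of the Existence Theorem}\label{proof1}

We prove Theorem \ref{main} for a general $\sigma$. Multiplying $\sigma$ by
a fixed element of $\cK$ with operator norm one, we regard it as
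$\cK$--valued. Put $K=1/\eps_0$ and assume $K\ge2$. We must find $u$ such
that $b(k)=\sigma(k)$ for all $k\ge K$. No constant in this section depends
on $K$.

\medskip\noindent
{\bf Dependence on the control.} By compactness, H2 and H3 hold uniformly
for $t\in[-\infty,\infty]$ and small $|u|$. The projection $P(t,u)$ then
satisfies the bounds in H1. Choose $\rho\in(0,1]$ so that
$u(-\infty)=0$ and $\|u'\|_{\cZ_2}\le\rho$ keep $u(t)$ in this range. We use
the same matrix $F(-\infty)$ for all such $u$.

Suppose also that $u'\in\cZ_m$, with $m\ge2$. By H1 and the chain rule,
\[
H(t,u(t)),\ \ (\partial_{u_a}P)(t,u(t))\ \in\ \cB_{m+1},\qquad
(\partial_tP)(t,u(t))\ \in\ \cX_{m+1}.
\]
For the last statement, note that a derivative of order $j$, with
$1\le j\le m+1$, is a sum of one term that is $O(\jt^{-3})$ and of terms
that are $O(\jt^{-2})$ times a product of derivatives of $u$. Each such
product is in $L^2$. The coupling of $H(t,u(t))$ therefore has the form
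\begin{equation}\label{split}
q\ =\ q_0+Lu',\qquad q_0\in\cX_{m+1},\qquad L\in\cB_{m+1},
\end{equation}
where $q_0=(F^*\partial_tP\,F)_{+-}$, and $L(t):\C^n\to\cK$ is the complex
linear map
\[
L\,\xi\ =\ \sum_a\xi_a\,(F^*\,\partial_{u_a}P\,F)_{+-}.
\]
By (\ref{dP}) and H3, $LL^*$ is uniformly positive. So $L$ has the right
inverse $J=L^*(LL^*)^{-1}\in\cB_{m+1}$. Note that $q_0$, $L$, $J$, $\cF$ and
$b$ all depend on $u$.

\medskip\noindent
{\bf The fixed point map.} For $\cK$--valued functions $\beta$ supported in
$[K/2,\infty)$, put $|\!|\!|\beta|\!|\!|_j=\|k^j\beta\|_{W^2}$. The support
condition gives
\begin{equation}\label{small}
|\!|\!|\beta|\!|\!|_j\ \le\ C_p\,K^{-p}\,|\!|\!|\beta|\!|\!|_{j+p}.
\end{equation}
Let ${\cal S}$ be the set of pairs $(u,\beta)$ with $u$ real, $\beta$
supported in $[K/2,\infty)$, and
\[
u(\pm\infty)=0,\qquad \|u'\|_{\cZ_2}\le\rho,\qquad
|\!|\!|\beta|\!|\!|_2\le\rho' .
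\]
The number $\rho'\in(0,1]$ is chosen below.

Fix $\varphi\in C_0^\infty(\R,\R)$ with $\int\varphi=1$. Fix a smooth $\chi$
that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. Given
$(u,\beta)\in{\cal S}$, we use the objects associated with $u$ to define
\begin{align}
w&=\cF^{-1}\beta,\qquad \kappa=\int2\,{\rm Re}\,(Jw)\,dt,\nonumber\\
v'&=2\,{\rm Re}\,(Jw)-\kappa\,\varphi,\qquad v(-\infty)=0,\label{v}\\
\beta^\sharp&=\chi(k/K)\,
\big[\,(b+\cF q)-\cF q_0-\cF(Lv'-w)-\sigma\,\big].\label{sharp}
\end{align}
Then $v$ is real and $v(+\infty)=0$.

Suppose $(u,\beta)$ is a fixed point of $(u,\beta)\mapsto(v,\beta^\sharp)$.
Then $q_0+Lv'=q$, so the bracket in (\ref{sharp}) equals $b+\beta-\sigma$.
For $k\ge K$ we get $\beta=b+\beta-\sigma$. Hence $b(k)=\sigma(k)$ for all
$k\ge K$, which is what we want.

\medskip\noindent
{\bf Estimates.} Suppose $\|u'\|_{\cZ_m}$ is bounded, for some $m\ge2$. Lemma
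\ref{plan} and (c) give
\begin{equation}\label{est1}
\|v'\|_{\cZ_j}\ \le\ C\,|\!|\!|\beta|\!|\!|_j\qquad\mbox{for }j\le m+1 .
\end{equation}
We claim that also
\begin{equation}\label{est2}
|\!|\!|\beta^\sharp|\!|\!|_{m+1}\ \le\ C .
\end{equation}
It suffices to bound $k^{m+1}$ times each term of the bracket in
$W^2(1,\infty)$. The first term is covered by Proposition \ref{gain}. The
second is covered by (\ref{split}) and Lemma \ref{plan}, and $\sigma$ is a
Schwartz function. For the third term, $LJ=I$ gives
\[
Lv'-w\ =\ L\bar J\,\bar w\ -\ L\kappa\varphi,
\]
where bars denote entrywise complex conjugation. The function
$L\kappa\varphi$ is in $\cZ_{m+1}$. Take $\tilde D=\bar D$. Conjugating
(\ref{V}) shows that $\tilde V_{-k}=\overline{V_k}$. Therefore
$(\tilde\cF\bar w)(k)=\overline{\beta(-k)}$. This function is supported in
$(-\infty,-1]$, and its $L^1$ norm is at most
$C|\!|\!|\beta|\!|\!|_2$. Lemma \ref{hankel}, with $E=L\bar J$, now proves
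(\ref{est2}).

\medskip\noindent
{\bf Existence of a fixed point.} Take $m=2$. By (\ref{est1}), we can choose
$\rho'$ so that $\|v'\|_{\cZ_2}\le\rho$ on ${\cal S}$. By (\ref{est2}) and
(\ref{small}), $|\!|\!|\beta^\sharp|\!|\!|_2\le C/K$. So ${\cal S}$ is
mapped into itself for all large $K$. This determines $\eps_*$.

The set ${\cal S}$ is a closed, bounded, convex subset of a separable real
Hilbert space. In the weak topology it is compact and metrizable. Suppose
$(u_\nu,\beta_\nu)$ converges weakly to $(u,\beta)$. By Rellich's theorem and
the weights in the norms, $u_\nu'\to u'$ and $\beta_\nu\to\beta$ in $L^1$.
So $u_\nu\to u$ uniformly, and Lemma \ref{cont} applies. It also follows
that $L_\nu$ and $J_\nu$ converge uniformly, and that $q_{0,\nu}$ converges
in $L^1$.

The formula for $\cF^{-1}$ shows that $w_\nu\to w$ pointwise. Since $w_\nu$
is bounded in $\cZ_1$, this convergence holds in $L^1$. Hence $v_\nu'\to v'$
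in $L^1$, and $\beta_\nu^\sharp\to\beta^\sharp$ pointwise. The images lie in
the weakly compact set ${\cal S}$, so they converge weakly to
$(v,\beta^\sharp)$. The map is thus weakly continuous, and the
Schauder--Tychonoff theorem provides a fixed point.

\medskip\noindent
{\bf Smoothness and size.} At the fixed point, suppose $\|u'\|_{\cZ_m}$ is
bounded independently of $K$. Then (\ref{est2}) bounds
$|\!|\!|\beta|\!|\!|_{m+1}$, and (\ref{est1}) bounds $\|u'\|_{\cZ_{m+1}}$.
By induction from $m=2$, all these norms are bounded independently of $K$.
Now (\ref{est1}) and (\ref{small}) give
\[
\|u'\|_{\cZ_m}\ \le\ C_{m,p}\,K^{-p}\qquad\mbox{for all $m$ and $p$.}
\]
By (a), this bounds $\jt^2|u^{(j)}|$ for every $j\ge1$. Integrating $u'$
from $-\infty$ or from $+\infty$ bounds $\jt|u|$. This proves Theorem
\ref{main}.\ep

\noindent{\bf Proof of Corollary \ref{two}}\quad Extend $h$ smoothly to a
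neighborhood of $[0,1]$, and put $H(t,u)=h(s_0(t)+u)$. Then H1 and H2 hold.
By (\ref{dP}), H3 is the condition $dP/ds\ne0$. Let $s=s_0+u$, with $u$ from
Theorem \ref{main}. Since $|u'|\le C\eps_0\jt^{-2}$, we have $s'>0$ when
$\eps_0$ is small. Since $u(\pm\infty)=0$, $s$ maps $\R$ onto $(0,1)$.\ep

\section{Proof of the Converse}\label{proof2}

A protocol is a curve in ${\mathbb B}$ with $x'\in\cX_2$. Fix a positive
integer $M$, an index $a\le n$, and an open interval $I$ with rational
endpoints. Let ${\cal N}$ be the set of $h\in{\cal O}$ that admit a protocol
with
\begin{equation}\label{bad}
\|x'\|_{\cX_2}\le M,\qquad |x_a'|\ge1/M\ \mbox{ on }I,\qquad
b(k)=0\ \mbox{ for }k\ge M .
\end{equation}
Every $h$ that violates the conclusion of Theorem \ref{nogo} lies in one of
these countably many sets. It is therefore enough to prove that ${\cal N}$
is closed and has empty interior.

Let $h_\nu\in{\cal N}$ converge to $h\in{\cal O}$, with protocols $x_\nu$.
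Along a subsequence, $x_\nu(-\infty)$ and $F_\nu(-\infty)$ converge, and
$x_\nu'$ converges weakly in $\cX_2$. Then $x_\nu'$ converges locally
uniformly and in $L^1$. By Lemma \ref{cont}, the limit protocol satisfies
(\ref{bad}) for $h$. So ${\cal N}$ is closed.

Suppose now that ${\cal N}$ contains a neighborhood of some $h_*$. It then
contains every $h\in{\cal O}$ that is close enough to $h_*$ in $C^p$, for
some $p\ge3$. Let $Z_1,\dots,Z_{N^2}$ be a real basis of the Hermitian
matrices, and put
\[
h_\omega(x)\ =\ h_*(x)+\omega^{-p-1}\sum_{\nu=1}^{N^2}
\sin(\nu\omega x_a)\,Z_\nu .
\]
As $\omega\to\infty$, $h_\omega$ tends to $h_*$ in $C^p$ and remains bounded
in $C^{p+1}$. For large $\omega$ it therefore has a protocol $x=x_\omega$
that satisfies (\ref{bad}). All the bounds below are uniform in $\omega$.

\medskip\noindent
{\bf The protocol is regular.} Suppose $x'\in\cX_m$, where $2\le m\le p$.
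Then $h_\omega(x(t))\in\cB_{m+1}$. Since $b$ vanishes for $k\ge M$,
Proposition \ref{gain} shows that $k^{m+1}\cF q\in W^2(M,\infty)$. Write
$q=q_1+q_2$, where
\[
\cF q_1\ =\ \chi(-k/2)\,\cF q .
\]
Then $\cF q_1$ is integrable and supported in $(-\infty,-1]$. The function
$\cF q_2$ is supported in $[-2,\infty)$, so Lemma \ref{plan} shows that
$q_2\in\cX_{m+1}$.

Let $E\in\cB_{m+1}$ be any family of linear maps defined on $\cK$. We apply
Lemma \ref{hankel} to $Eq_1$, with $D$ in the role of $\tilde D$ and the
identity in the role of $D$. We apply Lemma \ref{plan} to $Eq_2$. For the
ordinary Fourier transform, this yields
\begin{equation}\label{onesided}
\|k^{m+1}\,\widehat{Eq}\,\|_{W^2(1,\infty)}\ \le\ C .
\end{equation}

By (\ref{dP}), $q=Lx'$, where
\[
L\,\xi\ =\ -D^{-1}\sum_j\xi_j\,(F^*\,\partial_jh_\omega\,F)_{+-}.
\]
The map $L$ is uniformly injective on $\C^n$, because $h_*\in{\cal O}$. If
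$m\le p-1$, then $L\in\cB_{m+1}$. We may then take $E=(L^*L)^{-1}L^*$, for
which $Eq=x'$. Since $x'$ is {\it real}, (\ref{onesided}) also holds on
$(-\infty,-1)$. Bounded intervals of $k$ are controlled by
$\|x'\|_{\cX_m}$. So $x'\in\cX_{m+1}$, by Lemma \ref{plan}. By induction,
$x'$ is bounded in $\cX_p$, and (\ref{onesided}) holds with $m=p$.

\medskip\noindent
{\bf The oscillation cannot be absorbed.} Define $L_*$ like $L$, with the
same $D$ and $F$, but with $\partial_jh_*$ in place of
$\partial_jh_\omega$. Put $\Gamma_\nu=-D^{-1}(F^*Z_\nu F)_{+-}$. Then $L_*$
and $\Gamma_\nu$ are in $\cB_{p+1}$, $L_*$ is uniformly injective, and
\[
q\ =\ L_*x'\ +\ \omega^{-p}\,x_a'\sum_\nu\nu\cos(\nu\omega x_a)\,\Gamma_\nu .
\]
Let $\Pi\in\cB_{p+1}$ be the orthogonal projection of $\cK$ onto
$(\Ran L_*)^\perp$. It does not vanish, because $n<r(N-r)=\dim\cK$. Every
element of $\cK$ is the lower left block of a Hermitian matrix. Hence
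$\sum_\nu|\Pi\Gamma_\nu|^2\ge c>0$.

Fix a nonzero $\varphi\in C_0^\infty(I)$. Let $\theta=\pm x_a$, with the
sign chosen so that $\theta'\ge1/M$ on $I$. Define
\[
f=\omega^p\,\varphi\,\Pi q=f_++f_-,\qquad
f_\pm=\frac12\sum_\nu e^{\pm i\nu\omega\theta}\,\alpha_\nu,\qquad
\alpha_\nu=\nu\,\varphi\,x_a'\,\Pi\Gamma_\nu .
\]
The $\alpha_\nu$ are bounded in $C^1$, and $\theta$ is bounded in $C^2$. One
integration by parts in the cross terms gives
\begin{equation}\label{lower}
\|f_-\|_2^2\ =\ \frac14\sum_\nu\|\alpha_\nu\|_2^2+O(1/\omega)\ \ge\ c'>0
\end{equation}
for large $\omega$.

On the other hand, put $k_*=\omega/(2M)$. One integration by parts shows
that
\[
|\hat f_+(k)|\le\frac C{\omega+|k|}\ \ \mbox{ for }k\ge k_*,\qquad
|\hat f_-(k)|\le\frac C{\omega+|k|}\ \ \mbox{ for }k\le k_* .
\]
By (\ref{onesided}) with $m=p$ and $E=\varphi\Pi$, we also have
$\|\hat f\|_{L^2(k_*,\infty)}\le C/\omega$. For $k\ge k_*$ we write
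$\hat f_-=\hat f-\hat f_+$. These three bounds then imply
$\|f_-\|_2=O(\omega^{-1/2})$, which contradicts (\ref{lower}). So ${\cal N}$
has empty interior, and Theorem \ref{nogo} is proved.\ep

\end{document}
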